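\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fuse}{\sim}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\na}{\mathfrak a}
\newcommand{\nb}{\mathfrak b}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Online prediction and Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
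A player guesses the bits of a word one at a time, knowing only that the word belongs to a given set $S$. Let $V(S)$ be the smallest expected number of errors that can be guaranteed. We show that the finite values of $V$ are exactly the fusible numbers. In particular $V(S)$ is rational or infinite, and so is the optimal expected mistake bound of every hypothesis class in online learning. We also prove a Helly-type theorem: for every $n$ there is an $N$ such that $V(S)\le n$ whenever the same holds for all subsets of at most $N$ words.

We then determine the logical strength of these facts. The Helly-type theorem is equivalent over Peano Arithmetic to the $1$-consistency of PA, and the rationality theorem is equivalent over $\ACA$ to the well-orderedness of $\eps_0$. Both theorems extend to arbitrary finite rational loss matrices. With $m$ letters the role of $\eps_0$ passes to the Veblen ordinal $\ph_{m-1}(0)$, so the general theorems are unprovable even in $\Sigma^1_1\text{-}\mathrm{DC}_0$.
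\end{abstract}

\maketitle

\section{Introduction}

Alice picks one of the words $00$, $10$, $11$ and reads it aloud. Bob has to guess each bit just before he hears it. How few errors can he guarantee?

If he plays deterministically, the answer is one. With coin tosses he does better. For the first bit he guesses $1$ with probability $3/4$. After hearing $0$ he knows the word, and after hearing $1$ he guesses at random. Whichever word Alice picked, his expected number of errors is $3/4$, and this is optimal.

Three quarters of an hour is also the time measured in the riddle behind the \emph{fusible numbers} of Erickson, Nivasch and Xu~\cite{ENX}. Write $x\fuse y=(x+y+1)/2$. The fusible numbers form the least set $\ff$ that contains $0$, and that contains $x\fuse y$ along with any $x,y$ at distance less than $1$. This set is closed and well-ordered, of type $\eps_0$, and Peano Arithmetic (PA) does not prove that every integer has a next fusible number~\cite{ENX}. We will see that the two occurrences of $3/4$ have a common cause, and that basic facts about prediction are therefore independent of PA and of much stronger theories.

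Here is the general model. We fix an alphabet $Y$ of $m\ge2$ letters, a finite set $A$ of actions, and a \emph{loss matrix} $\ell\colon A\times Y\to\Q_{\ge0}$. To avoid a trivial case we assume that no action has loss $0$ against all letters. In each round the learner sees an \emph{instance} $x$ from some set $X$ and chooses a probability distribution $p$ on $A$. He then sees a letter $y$ and loses $\ell(p,y)=\sum_ap_a\ell(a,y)$. A \emph{history} is a finite sequence of pairs $(x,y)$, and a \emph{strategy} gives $p$ as a function of the history so far and the current instance. The \emph{value} of a nonempty set $S$ of histories is
\[
V(S)=\inf_{\text{strategies}}\ \sup_{s\in S}\ (\text{total loss on }s).
\]

Two kinds of sets $S$ will matter most. If $X$ is a single point, then $S$ is a set of \emph{words}. If $H\subseteq Y^X$ is a \emph{class} of hypotheses, then $V(H)$ denotes the value of the set of histories consistent with some member of $H$. This is the standard realizable model of online learning~\cite{Lit}, with a randomized learner.

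The \emph{identity loss} has $A=Y$, with $\ell(a,y)=1$ for $a=y$ and $\ell(a,y)=0$ otherwise. Here the learner rules out one letter, which amounts to predicting a list of $m-1$ letters~\cite{MSTY}. For $m=2$ this is ordinary guessing, and we call it the \emph{binary loss}. In that case $V(H)$ is the \emph{randomized Littlestone dimension} of $H$~\cite{FHMM}.

\subsection{Our results}

\begin{thm}\label{thm_values}
Under the binary loss, the finite values of sets of words are exactly the fusible numbers. The finite values of classes are also fusible, and they form a set of order type $\eps_0$.
\end{thm}

\begin{thm}\label{thm_main}
The following hold for every loss matrix.
\begin{description}
\item[Rationality] Every value $V(S)$ is rational or infinite.
\item[Helly property] For every real $r\ge0$ there is an $N$ such that $V(S)\le r$ whenever all subsets of $S$ with at most $N$ members have value at most $r$.
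\end{description}
\end{thm}

It follows that a class has value at most $r$ whenever all its subclasses of at most $N$ hypotheses do. Let $N(r)$ be the least $N$ that works for the binary loss, either for words or for classes. The analogous number for deterministic learners making $n$ errors is $2^{n+1}$, by~\cite{Lit}. For randomized learners, the estimates of~\cite{ENX} will give us
\begin{equation}\label{eq_growth}
N(1)=5,\qquad N(3)>1.5\cdot10^9,\qquad N(n)>F_{\eps_0}(n-7)\quad(n\ge8),
\end{equation}
where $F_\alpha$ is the fast-growing hierarchy.

\subsubsection*{Peano Arithmetic and beyond}
Our main results identify the axioms needed for Theorem~\ref{thm_main}. Let $\ph_0,\ph_1,\ldots$ be the Veblen functions, so that $\ph_1(0)=\eps_0$. Recall that $\ACA$ is a second-order theory with the same arithmetical theorems as PA~\cite{SOSOA}.

\begin{thm}\label{thm_ACA}
$\ACA$ proves that for every $m\ge2$ the following are equivalent:
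\begin{enumerate}
\item $\ph_{m-1}(0)$ is well-ordered.
\item Rationality holds for every loss matrix with $m$ letters.
\item The Helly property holds for every loss matrix with $m$ letters.
\item Rationality holds for sets of words under the identity loss with $m$ letters.
\item The Helly property holds for sets of words under that loss.
\end{enumerate}
For $m=2$, sets of words can be replaced by classes in {\rm(d)} and {\rm(e)}.
\end{thm}

Thus $\ACA$ does not prove the true statement ``a finite optimal mistake bound is always a rational number.'' With three letters, rationality is unprovable in $\ACA^+$, whose proof-theoretic ordinal is $\ph_2(0)$~\cite{Rat91}. For all loss matrices together it is equivalent to the well-orderedness of $\ph_\omega(0)$, which is the ordinal of $\Sigma^1_1\text{-}\mathrm{DC}_0$~\cite{Can}.

There is a version that mentions only finite objects. Let $\PA_m$ be PA together with transfinite induction up to each ordinal below $\ph_{m-1}(0)$. By Gentzen's theorem $\PA_2$ is just PA.

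\begin{thm}\label{thm_PA}
Fix $m\ge2$ and the identity loss with $m$ letters. Over PA, the following are equivalent:
\begin{enumerate}
\item $\PA_m$ is $1$-consistent.
\item For every $n\in\N$ there is an $N$ such that every finite set of words of value greater than $n$ has a subset of at most $N$ words of value greater than $n$.
\item For every $n\in\N$ there is a rational $\delta>0$ such that no finite set of words has its value in $(n,n+\delta)$.
\end{enumerate}
For $m=2$, sets of words can be replaced by classes.
\end{thm}

So (b) and (c) are true but unprovable in $\PA_m$. For $m=2$ they are equivalent to the Paris--Harrington principle~\cite{PH}.

\subsubsection*{Earlier work}
The classical independent statements concern Ramsey theory, Goodstein sequences and hydras~\cite{PH,KP}. Ours concern a quantity that was introduced for reasons unrelated to logic. Ordinals and independence have appeared in learning theory before. Ambainis~\cite{Amb} showed that the critical success probabilities of Popperian finite learning have reverse order type $\eps_0$. Ben-David et al.~\cite{BHMSY} found a learnability question that depends on the size of the continuum, and Caro~\cite{Caro} built classes whose learnability encodes a consistency statement.

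Filmus, Hanneke, Mehalel and Moran~\cite{FHMM} proved that for the binary loss, $V(H)$ is half the supremum of the average depths of trees shattered by $H$, and that ``monotone'' trees suffice. Their monotone trees are essentially the representations of fusible numbers. Once this is noticed, the first half of Theorem~\ref{thm_values} follows quickly from~\cite{FHMM} and~\cite{ENX}. We have not seen the connection mentioned.

Bufetov, Nivasch and Pakhomov~\cite{BNP} proved that $(1+x_1+\cdots+x_m)/m$ generates a set of order type $\varphi_{m-1}(0)$, and that no linear $m$-ary function does better. We borrow their idea of freezing some arguments and passing to fixed points. An order type does not by itself determine logical strength, however. We need effective forms of both bounds, and a way to turn a descending sequence of ordinals into the failure of a finite statement. The latter (Section~\ref{sec_dense}) works for all $m$ at once. For $m=2$ it gives a new proof of the unprovability of ``every integer has a next fusible number,'' without the recurrences of~\cite{ENX}.

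\subsubsection*{Organization of this paper}
Section~\ref{sec_basic} proves Theorem~\ref{thm_values} and reduces Theorem~\ref{thm_main} to the well-orderedness of a set $W$. Section~\ref{sec_ord} fixes notation for ordinals. Section~\ref{sec_lower} builds counterexamples from descending sequences of ordinals, and Section~\ref{sec_upper} proves that $W$ is well-ordered. Section~\ref{sec_PA} completes the proofs of Theorems~\ref{thm_ACA} and~\ref{thm_PA}, and Section~\ref{sec_disc} lists open questions.

\section{Basic results}\label{sec_basic}

For a nonempty $B\subseteq Y$ and $v\in\R^B$, let
\[
G_B(v)=\min_p\,\max_{y\in B}\,\bigl(\ell(p,y)+v_y\bigr).
\]
This function is nondecreasing, commutes with adding a constant to all coordinates, and satisfies $\max v\le G_B(v)\le\max v+\max\ell$.

A \emph{tree} is a nonempty prefix-closed set of words, and a \emph{subtree} is a subset that is a tree. We write $T_u$ for the part of $T$ below the node $u$, viewed as a tree with root $u$. For finite $T$ we put $\val(T)=0$ if $T$ is a single node, and otherwise $\val(T)=G_B((\val T_y)_{y\in B})$, where $B$ is the set of children of the root. We call $T$ \emph{playable} in $S$ if its internal nodes can be labeled by instances so that every branch spells a prefix of a member of $S$. The next lemma is standard; for the binary loss see~\cite{FHMM}.

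\begin{lem}\label{lem_minimax}
$V(S)$ is the supremum of $\val(T)$ over the finite trees $T$ playable in $S$.
\end{lem}

\begin{proof}
Whatever $p$ the learner chooses at the root of $T$, some child $y$ has $\ell(p,y)+\val(T_y)\ge\val(T)$. By induction $V(S)\ge\val(T)$.

Conversely, for a prefix $s$ of a member of $S$, let $\psi(s)$ be the corresponding supremum for the continuations of $s$. We may assume that $\psi$ is finite at the empty history, and hence everywhere. Given $s$ and $x$, let $B$ be the set of letters that can come next. Joining trees under a new root shows that $\psi(s)\ge G_B\bigl((\psi(s(x,y)))_{y\in B}\bigr)$. So some $p$ satisfies $\ell(p,y)\le\psi(s)-\psi(s(x,y))$ for all $y\in B$. The losses of this strategy telescope.
\end{proof}

Let $U$ be the set of all numbers $\val(T)$. It is unbounded, since $G_Y(0)>0$. By the minimax theorem, $G_B(v)$ is the maximum of $c+\sum_y\mu_yv_y$ over the vertices of the rational polytope
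\[
\Bigl\{(c,\mu):\ \mu\text{ a distribution on }B,\quad 0\le c\le\textstyle\sum_y\mu_y\ell(a,y)\text{ for all }a\Bigr\}.
\]
Take the vertices with $c>0$, for all $B$, and delete the coordinates with $\mu_y=0$. This gives finitely many functions
\[
g(x_1,\ldots,x_j)=c+\mu_1x_1+\cdots+\mu_jx_j,\qquad j\le m,\quad c,\mu_i>0,\quad\textstyle\sum\mu_i=1.
\]
For a nonempty set $I$ of indices, let $\mu(I)=\sum_{i\in I}\mu_i$ and $g_I(x_I)=(c+\sum_{i\in I}\mu_ix_i)/\mu(I)$. Let $\cG$ be the finite family of all these functions $g_I$. They have the same form as $g$, and $\cG$ is closed under $g\mapsto g_I$. If $z=g(x_1,\ldots,x_j)$, then
\begin{equation}\label{eq_defect}
\sum_i\mu_i(z-x_i)=c\qquad\text{and}\qquad\mu(I)\bigl(g_I(x_I)-z\bigr)=\sum_{i\notin I}\mu_i(z-x_i).
\end{equation}

Let $W\subset\Q$ be the least set that contains $0$, and that contains $z=g(x_1,\ldots,x_j)$ whenever $g\in\cG$ and all $x_i$ are elements of $W$ smaller than $z$. We call such an equation a \emph{derivation} of $z$. If $G_B(v)>\max v$, then the maximizing vertex has $c>0$. Hence $U\subseteq W$.

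\subsection{Consequences of well-orderedness}

\begin{lem}\label{lem_closed}
Let $w\in W$, and suppose that $W\cap[0,w]$ is well-ordered. Then the supremum of every nonempty subset of $W\cap[0,w]$ belongs to $W$.
\end{lem}

\begin{proof}
A supremum $z\notin W$ would equal $\sup(W\cap[0,w'))$ for some $w'\le w$ in $W$. Take the least $w'$ for which this happens, and let $z_t\in W$ increase to $z$. By Ramsey's theorem we may assume that the $z_t$ have derivations with the same $g$, in which each argument is nondecreasing in $t$. Let $x_i\le z$ be the limits of the arguments, so that $z=g(x_1,\ldots,x_j)$, and let $I=\{i:x_i<z\}$. By~\eqref{eq_defect}, $I$ is nonempty and $z=g_I(x_I)$. By the minimality of $w'$ we have $x_i\in W$ for $i\in I$. Hence $z\in W$, a contradiction.
\end{proof}

For the Helly property we use finite certificates. A \emph{rounding} is a step function
\[
\rho(v)=\max\bigl(\{0\}\cup\{z_i:r_i<v\}\bigr),
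\]
given by finitely many pairs $(r_i,z_i)$ of nonnegative rationals, such that
\[
\rho(G_B(v))\le G_B(\rho(v))\qquad\text{for all $B$ and all $v\in[0,\infty)^B$.}
\]
Here $\rho$ acts coordinatewise. This condition is a sentence of linear arithmetic over $\Q$, so it is decidable. The maximum of finitely many roundings is a rounding.

\begin{lem}\label{lem_round}
If $\rho$ is a rounding with $d$ pairs, then every finite tree $T$ has a subtree $T'$ with at most $m^d$ leaves and $\val(T')\ge\rho(\val T)$.
\end{lem}

\begin{proof}
Let $e\le d$ be the number of nonzero values of $\rho$ that are at most $\rho(\val T)$. We obtain the bound $m^e$ by induction on $T$. If $e=0$, take the root alone. If $\rho(\val T_y)=\rho(\val T)$ for some child $y$, take the root together with the subtree found in $T_y$. Otherwise join the subtrees found in all the $T_y$. Each has at most $m^{e-1}$ leaves, and the result has value at least $G_B((\rho(\val T_y))_y)\ge\rho(\val T)$.
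\end{proof}

For $0<z\in U$ put $z^-=\sup(U\cap[0,z))$, and call $z$ \emph{isolated} if $z^-<z$.

\begin{lem}\label{lem_cert}
If $z$ is isolated and $W\cap[0,z]$ is well-ordered, then some rounding $\rho$ has $\rho(v)\ge z$ for all $v>z^-$.
\end{lem}

\begin{proof}
By induction on $z$. Let $J$ consist of $0$ and the isolated numbers below $z$. By Dickson's lemma for well-orders, for each $B$ the set $\{u\in J^B:G_B(u)\ge z\}$ has finitely many minimal elements. Let $\rho'$ be the maximum of the roundings already obtained for their nonzero coordinates. The number $z^-$ is rational by Lemma~\ref{lem_closed}, and we form $\rho$ by adding the pair $(z^-,z)$ to $\rho'$. We must show that $G_B(v)>z^-$ implies $G_B(\rho(v))\ge z$.

This is clear if some $v_y>z^-$, so assume that all $v_y\le z^-$. Take $0<\delta<G_B(v)-z^-$. If $v_y=0$, put $u_y=0$. Otherwise let $u_y$ be the least element of $U$ greater than $\max(0,v_y-\delta)$; then $u_y\in J$ and $u_y^-<v_y$. The number $G_B(u)$ lies in $U$ and exceeds $z^-$, so it is at least $z$. Hence $u$ dominates one of the minimal elements $u'$. Each nonzero coordinate of $u'$ has $(u'_y)^-\le u_y^-<v_y$. Therefore $\rho(v)\ge u'$, and $G_B(\rho(v))\ge z$.
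\end{proof}

\begin{cor}\label{cor_WO}
If $W$ is well-ordered, then rationality and the Helly property hold for $\ell$.
\end{cor}

\begin{proof}
Rationality follows from Lemmas~\ref{lem_minimax} and~\ref{lem_closed}. Given $r$, the least $z\in U$ greater than $r$ is isolated, with $z^-\le r$. Take $\rho$ from Lemma~\ref{lem_cert}. If $V(S)>r$, then by Lemmas~\ref{lem_minimax} and~\ref{lem_round} some playable tree with at most $m^d$ leaves has value at least $z$. Choose one member of $S$ for each leaf.
\end{proof}

\subsection{The identity loss}

For the identity loss we have
\[
G_Y(v)=\max\Bigl(\max v,\ \frac{1+\sum_yv_y}{m}\Bigr),\qquad G_B(v)=\max v\quad\text{for }B\ne Y.
\]
Induction on trees gives the following.

\begin{obs}\label{obs_denom}
The value of a set of at most $N$ words, or of a class of at most $N$ hypotheses, is a multiple of $m^{1-N}$.
\end{obs}

Let $T$ be a finite or infinite tree in which every node has $0$ or $m$ children. Put $v(T)=\sum_um^{-|u|-1}$, summed over the internal nodes, and write $v(u)=v(T_u)$. At an internal node we have $v(u)=(1+\sum_yv(uy))/m$. Following~\cite{FHMM}, we call $T$ \emph{monotone} if $v(T)$ is finite and $v(u)\ge v(uy)$ always.

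\begin{lem}\label{lem_mono}
A monotone tree $T$, viewed as a set of words, has $V(T)=v(T)$.
\end{lem}

\begin{proof}
At $u$ the learner can play $p_y=v(u)-v(uy)$, and his losses telescope. Against uniformly random letters, every strategy loses $1/m$ on average at each internal node visited.
\end{proof}

Let $\ff_m$ be the set of values of finite monotone trees. These are the $m$-fusible numbers of~\cite{BNP}. For the identity loss $U=\ff_m$, and $\ff_2=\ff$.

Realizing a tree by a class is harder, because the adversary may present the instances in any order. Let $Y=\{0,1\}$. We call a monotone tree \emph{sorted} if, for every internal node $u$, the tree $T_{u1}$ is finite, $v(u1)\le v(u0)$, and $v(u01)\le v(u1)$ in case $u0$ is internal. Note that then $v(u1)\le v(u)-1/2$. Let $H_T$ be the class whose instances are the internal nodes and whose hypotheses are the maximal branches, where a branch takes the value $1$ at $u$ exactly when it passes through $u1$.

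\begin{lem}\label{lem_sorted}
If $T$ is sorted, then $V(H_T)=v(T)$.
\end{lem}

\begin{proof}
The adversary can walk down the tree, so $V(H_T)\ge v(T)$. For the converse we may assume, by induction, that the claim holds for all the finite trees $T_{u1}$.

Let $u_1,u_2,\ldots$ be the internal nodes of the all-zero branch, and put $x_j=v(u_j1)$. Then $x_1\ge x_2\ge\cdots$. For a set $J$ of indices, let $\Phi(J)$ be the supremum of
\[
x_{j_1}\fuse\bigl(x_{j_2}\fuse\cdots(x_{j_{t-1}}\fuse(x_{j_t}+\tfrac12))\cdots\bigr)
\]
over $t\ge1$ and distinct $j_1,\ldots,j_t\in J$, with $\Phi(\emptyset)=0$. The coefficients of $x_{j_1},\ldots,x_{j_t}$ in this expression are nonincreasing, so it is largest when $j_1<\cdots<j_t$. In that order it is at most $v(u_{j_1})$, as we see by working from the inside out and using monotonicity. Hence $\Phi(J)\le v(T)$. Moreover, for $j\in J$,
\begin{equation}\label{eq_Phi}
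\Phi(J)\ge\max\bigl(x_j+\tfrac12,\ \Phi(J\setminus\{j\}),\ x_j\fuse\Phi(J\setminus\{j\})\bigr).
\end{equation}

The learner starts with a budget of $v(T)$. As long as all letters are $0$, he keeps his remaining budget at least $\Phi(J)$, where $J$ indexes the $u_j$ not yet presented. When shown $u_j$ with $j\in J$, he guesses $1$ with probability $\max(0,x_j+1-\Phi(J))$. By~\eqref{eq_Phi}, he retains at least $\Phi(J\setminus\{j\})$ if the letter is $0$, and at least $x_j$ if it is $1$. When shown any other node $u$, he guesses $0$. If he is wrong, then $u$ lies in $T_{u_j1}$ for some $j\in J$, and he retains at least $\Phi(J)-1\ge x_j-1/2\ge v(u1)$.

So after the first letter $1$, at a node $u$, his budget is at least $v(u1)$. All remaining hypotheses agree outside $T_{u1}$, and he switches to the strategy for $T_{u1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_values} and of~\eqref{eq_growth}]
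We have $U=\ff$, and $\ff$ is closed~\cite[Section~2]{ENX}. So all finite values are fusible, and by Lemma~\ref{lem_mono} every fusible number is the value of a set of words.

For classes we use the function $s=\textsc{TameSucc}$ of~\cite[Sections~4 and~6.2]{ENX}. It is nondecreasing and vanishes for $r<0$. For $r\ge0$ it satisfies $s(r)=s(r-1)\fuse s(r')$, with $r'<r$ and $s(r-1)\le s(r')<s(r-1)+1$, and this recursion terminates. Since $s(r'-1)\le s(r-1)$, the recursion tree is sorted. So the range of $s$, which has order type $\eps_0$, consists of values of classes.

By the same source $s(n)=n+2^{-d_n}$, where $d_3=1541023937$ and $d_n\ge F_{\eps_0}(n-7)$ for $n\ge8$. Observation~\ref{obs_denom} gives $N(n)>d_n$. Finally, trees with one, two and three leaves have values $0$, $1/2$ and $3/4$, and four leaves give at most $1$. At a lowest node of value greater than $1$, the children have values $x,y\le1$ with $x+y>1$. So one child has at least three leaves and the other at least two, and these five leaves give $1/2\fuse3/4=9/8=s(1)$. Thus $N(1)=5$.
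\end{proof}

To treat words and classes together, let $\cc=\ff_m$ for $m\ge3$, and for $m=2$ let $\cc$ be the set of values of finite sorted trees. Put
\[
\lambda=1-\frac1m,\qquad h_p(x)=\frac{1+p+(m-1)x}{m}=p+1-\lambda(p+1-x).
\]

\begin{lem}[Comb lemma]\label{lem_comb}
The set $\cc$ contains $0$ and $1/m$ and is closed under addition. If $b\ge p_1\ge\cdots\ge p_L\ge b-1/m$, where $b$ and all $p_i$ belong to $\cc$, then $h_{p_1}(\cdots h_{p_L}(b)\cdots)\in\cc$.
\end{lem}

\begin{proof}
To add two values, graft a copy of the second tree onto every leaf of the first. This preserves monotonicity and sortedness. For the second claim, each $h_{p_i}$ is applied to a number $x$ with $p_i\le b\le x\le p_i+1$, so $h_{p_i}(x)\ge x\ge p_i$. Joining one tree of value $p_i$ and $m-1$ trees of value $x$ therefore gives a monotone tree. For $m=2$ we make the former the $1$-child. The result is sorted, because the $p_i$ are nonincreasing and the $1$-child in the tree for $b$, if there is one, has value at most $b-1/2\le p_L$. Finally $1/m=h_0(0)$.
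\end{proof}

\section{Background on ordinals}\label{sec_ord}

We use the standard notations for ordinals below $\ph_\omega(0)=\sup_j\ph_j(0)$; see~\cite{Sch}. Here $\ph_0(\xi)=\omega^\xi$, and $\ph_{j+1}$ enumerates the fixed points of $\ph_j$. Each $\beta>0$ has a unique normal form $\ph_i(\gamma)+\beta'$, with $\gamma<\ph_i(\gamma)$ and $\beta'<\beta$. We write $|\beta|$ for the length of the resulting term. The natural sum $\oplus$ is commutative and strictly increasing in each argument. The ordinals below any value of $\ph_j$ are closed under $\oplus$ and under every $\ph_i$ with $i<j$.

It is convenient to adjoin an element $-1<0$, with $-1+1=0$ and $\ph_j(-1)=-1$. Then for every $\xi\ge-1$ the sequence
\begin{equation}\label{eq_fund}
\alpha_0=\ph_{j+1}(\xi)+1,\qquad\alpha_{n+1}=\ph_j(\alpha_n)
\end{equation}
increases to $\ph_{j+1}(\xi+1)$.

The \emph{subterms} of $\beta=\ph_i(\gamma)+\beta'$ are $\beta$, $\ph_i(\gamma)$, and the subterms of $\gamma$ and of $\beta'$. We count $0$ and $-1$ as subterms of every ordinal. Let $\iota_j(\beta)$ be the largest $\xi\ge-1$ with $\ph_j(\xi)\le\beta$.

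\begin{obs}\label{obs_sub}
$\iota_j(\beta)$ is a subterm of $\beta$.
\end{obs}

Indeed, it equals $\gamma$ if $i=j$, it equals $\ph_i(\gamma)$ if $i>j$, and it equals $\iota_j(\gamma)$ if $i<j$. All the facts in this section are statements about terms, and PA proves them without any assumption of well-orderedness.

\section{Lower bounds: From descending sequences to counterexamples}\label{sec_lower}

Throughout this section we use the identity loss. We first embed the ordinals below $\ph_{m-1}(0)$ into $\cc$ explicitly. We then show that a descending sequence in $\cc$ would destroy a gap, and would produce an irrational value.

\subsection{An explicit embedding}

Let $1\le k\le m-1$. A \emph{$k$-target over $a$} is a number $w>a$ of the form
\[
w=\frac{1+p_1+\cdots+p_{m-k}}{m-k},\qquad p_i\in\ff_m,\quad p_i\le a.
\]
For such a target and $x\in[a,w)$, put
\[
\tau_w(x)=w-\frac km(w-x),\qquad f_w(x)=w-\frac{w-x}{m-k+1}.
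\]
These equal $(1+\sum p_i+kx)/m$ and $(1+\sum p_i+x)/(m-k+1)$, respectively. Hence:

\begin{obs}\label{obs_target}
Let $x\in\ff_m\cap[a,w)$. Then $\tau_w(x)\in\ff_m\cap(x,w)$. If $k\ge2$, then $f_w(x)$ is a $(k-1)$-target over every $a'\in[x,f_w(x))$.
\end{obs}

\begin{lem}[Compression lemma]\label{lem_compress}
Let $k\ge2$, let $w$ be a $k$-target over $a\in\ff_m$, and let $a\le b<w$. Then there are $a'\in\ff_m$ and $b'\in\Q$ with $b<a'<b'<w$, and a strictly increasing map $\Psi\colon[a,b]\to(a',b')$ that sends elements of $\ff_m$ to $(k-1)$-targets over $a'$.
\end{lem}

\begin{proof}
Write $\tau=\tau_w$. Let $y=\tau^j(a)$ be the first iterate of $a$ greater than $b$, and let $w'=f_w(y)$, a $(k-1)$-target over $y$. Since $k(m-k+1)-m=(k-1)(m-k)>0$, we have $\tau(y)<w'$. So there is a least power $\sigma$ of $\tau_{w'}$ with $\sigma(y)\ge\tau(y)$. Define
\[
\Theta(x)=\sigma^i(\tau^{j-i}(x))\qquad\text{for }x\in[\tau^i(a),\tau^{i+1}(a)),\quad0\le i<j.
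\]
The $i$th piece is mapped into $[\sigma^i(y),\sigma^{i+1}(y))$. Thus $\Theta$ is strictly increasing, preserves membership in $\ff_m$, and takes values in $[y,a')$, where $a'=\sigma^j(y)<w'$. Take $\Psi=f_w\circ\Theta$ and $b'=f_w(a')$.
\end{proof}

A \emph{chain of length $\alpha$} is a family of rational intervals $[u_\xi,w_\xi]$, indexed by $-1\le\xi<\alpha$, with $u_\xi<w_\xi$, and with $w_\xi<u_\eta$ for $\xi<\eta$. It is a \emph{copy of $\alpha$} if all its endpoints lie in $\ff_m$. It is a \emph{$k$-scale with base $a$} if $a\in\ff_m$, $a<u_{-1}$, and every $w_\xi$ is a $k$-target over $a$.

\begin{lem}\label{lem_scale}
From a $k$-scale of length $\alpha$ one can construct a copy $E$ of $\ph_{k-1}(\alpha)$ such that $E(\beta)\subset(u_\xi,w_\xi)$ for $\xi=\iota_{k-1}(\beta)$. The interval $E(\beta)$ is computed from the base and from the intervals of the scale indexed by subterms of $\beta$.
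\end{lem}

\begin{proof}
By induction on $k$. We define $E$ on the blocks $[\ph_{k-1}(\xi),\ph_{k-1}(\xi+1))$ in increasing order. Each value will depend only on values at subterms. So we may restrict attention to a finite set of terms closed under subterms, and no transfinite induction is involved. Different blocks are placed in the right order by the scale. Fix $\xi$, write $\tau=\tau_{w_\xi}$, and let $\sigma$ be the least power of $\tau$ with $\sigma(a)>u_\xi$. Put $x=\sigma(a)$.

Suppose that $k=1$. The block $\xi=-1$ is $\{-1,0\}$, and we put $E(-1)=[x,\tau(x)]$ and $E(0)=[\tau^2(x),\tau^3(x)]$. For $\xi\ge0$ and $\beta=\omega^\xi+\beta'$ in normal form, we put $E(\beta)=\sigma(E(\beta'))$. Since $E(\beta')\subset(a,w_\xi)$, this interval lies in $(u_\xi,w_\xi)$ and has its endpoints in $\ff_m$. Two elements of the block are ordered like their tails $\beta'$, so by induction $E$ preserves their order.

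Now suppose that $k\ge2$. Let $\alpha_n$ be the sequence~\eqref{eq_fund} with $j=k-2$. Put $E(\ph_{k-1}(\xi))=[x,\tau(x)]$ and $b_0=\tau(x)$. Assume that $E$ restricted to $[-1,\alpha_n)$ is a copy lying in $[a,b_n]$, with $b_n<w_\xi$. Apply Lemma~\ref{lem_compress} to $a,b_n,w_\xi$, and let $b_{n+1}=b'$. Applying $\Psi$ to the endpoints of this copy gives a $(k-1)$-scale of length $\alpha_n$ with base $a'$. By induction on $k$, we obtain a copy of $\ph_{k-2}(\alpha_n)=\alpha_{n+1}$ inside $(b_n,b_{n+1})$. We let $E$ agree with this copy on $[\alpha_n,\alpha_{n+1})$.

The map $\Psi$ depends only on $a,u_\xi,w_\xi,n$. Together with Observation~\ref{obs_sub}, this gives the claim about subterms.
\end{proof}

Let $\theta_0=0$ and $\theta_{n+1}=\ph_{m-2}(\theta_n)$, so that $\theta_n$ increases to $\ph_{m-1}(0)$.

\begin{cor}\label{cor_embed}
There are uniformly computable, strictly increasing maps
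\[
e_n\colon\{\beta:0\le\beta<\theta_n\}\to\cc\cap[n,n+1/m].
\]
The fraction $e_n(\beta)$ has at most $2^{(n+|\beta|)^c}$ binary digits, where $c$ depends only on $m$.
\end{cor}

\begin{proof}
Let $E_0(-1)=[0,1/m]$. Suppose that $E_n$ is a copy of $\theta_n$ in $[n,n+1/m]$. Translating it by $1$ gives an $(m-1)$-scale with base $n+1/m$. Lemma~\ref{lem_scale} turns this into a copy $E_{n+1}$ of $\theta_{n+1}$ in $[n+1,n+1+1/m]$. Let $e_n(\beta)$ be the left endpoint of $E_n(\beta)$.

For $m=2$ we must check that the endpoints lie in $\cc$. Here only $k=1$ occurs, and $\tau_{p+1}=h_p$. Each endpoint of $E_{n+1}$ is obtained from $b=n+1/2$ by applying maps $h_p$, where the $p$ are endpoints of $E_n$ taken in nondecreasing order. So Lemma~\ref{lem_comb} applies.

For the size bound, let $D$ be the set of subterms of $\beta$. If a member of $D$ lies in the range $[\alpha_i,\alpha_{i+1})$ of the last proof, with $i\ge1$, then its image under $\iota_{k-2}$ lies in $D\cap[\alpha_{i-1},\alpha_i)$. Hence only ranges with $i<|D|$ occur. By induction on $k$, Lemma~\ref{lem_scale} is carried out on $D$ in $O(|D|^{k+1})$ steps, each of which finds or applies a power of some $\tau_w$, or applies some $f_w$. If all numbers so far have at most $s$ digits, then the exponent of the next power is $O(s)$, and the result has $O(s)$ digits. The implied constants depend only on $m$, and the lemma is used $n$ times.
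\end{proof}

\subsection{Destroying a gap}\label{sec_dense}

We write $\gap(x)\le\delta$ to mean that $\cc$ meets $(x,x+\delta]$. A \emph{retreat of length $L$} below $b\in\cc$ is a sequence $y_0>y_1>\cdots>y_L\ge b-1$ with
\[
y_{i+1}=p_i-(p_i-y_i)/\lambda,
\]
where $p_i\in\cc$, $p_i>y_i$, and $b\ge p_0\ge\cdots\ge p_{L-1}\ge b-1/m$. The algorithm $M$ of~\cite{ENX} performs such steps with the smallest available $p_i$. We will gain by also using larger ones.

\begin{lem}\label{lem_retreat}
If there is a retreat of length $L\ge1$ starting at $y_0$, then $\gap(y_0+1)\le\lambda^L$.
\end{lem}

\begin{proof}
Let $p=p_{L-1}$. The iterates $h_p^j(b)$ increase to $p+1$, so one of them, say $x$, satisfies $0<x-(y_L+1)\le1$. The map $h_{p_i}$ has slope $\lambda$ and sends $y_{i+1}+1$ to $y_i+1$. Hence $h_{p_0}(\cdots h_{p_{L-1}}(x)\cdots)$ lies in $(y_0+1,y_0+1+\lambda^L]$. It belongs to $\cc$ by Lemma~\ref{lem_comb}.
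\end{proof}

\begin{lem}\label{lem_greedy}
Let $w\in\cc$ and $0<\eta\le1/m$, and suppose that $\gap(w-\delta)\le\kappa\delta$ for all $0<\delta\le\eta$. Then $\gap(w+1-\delta)\le\lambda^L$ whenever $0<(1+\kappa)^L\delta\le\eta$.
\end{lem}

\begin{proof}
The case $L=0$ holds because $w+1\in\cc$. Otherwise start at $y_0=w-\delta$, and choose $p_i\in\cc$ with $0<p_i-y_i\le\kappa(w-y_i)$. Replacing $p_i$ by $\min(p_i,p_{i-1})$, where $p_{-1}=w$, keeps these inequalities. Since $1/\lambda\le2$, we get $w-y_{i+1}\le(1+\kappa)(w-y_i)$. So we can continue for $L$ steps, and we obtain a retreat below $w$.
\end{proof}

\begin{lem}\label{lem_steep}
There is a $t_*$ such that $\gap(z+5-\delta)\le2^{-t}\delta/3$ for all $z\in\cc$, all $t\ge t_*$ and all $0<\delta\le1/t$.
\end{lem}

\begin{proof}
All the numbers $1-\lambda^j=h_0^j(0)$ lie in $\cc$. Subtracting from $\delta\in(0,1]$ the largest power of $\lambda$ smaller than $\delta$ leaves a positive remainder of at most $\delta/m$. Doing this three times, and using closure under addition, gives $\gap(3-\delta)\le\delta/m^3$.

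Apply Lemma~\ref{lem_greedy} with $w=3$, $\kappa=m^{-3}$, $\eta=1/m$ and the largest admissible $L$. Then $(1+\kappa)^{-L}\le2m\delta$ and $\lambda\le(1+\kappa)^{-3}$. Hence $\gap(4-\delta)\le(2m\delta)^3$ for $\delta\le1/m$.

For $\delta\le1/(2m)$, apply the lemma again with $w=4$, $\eta=2\delta$, $\kappa=32m^3\delta^2$ and $L=\lfloor1/(2\kappa)\rfloor$. It gives $\gap(5-\delta)\le\lambda^L$. Since $L$ grows like $\delta^{-2}$, this is at most $2^{-1/\delta}\delta/3$ for small $\delta$. Now add $z$.
\end{proof}

\begin{lem}[Aiming lemma]\label{lem_aim}
Let $t_0\ge t_*$ be a positive integer and $t_{i+1}=2^{t_i}$. Suppose that $z_0,z_1,\ldots$ is an infinite sequence in $\cc\cap[n,n+1/m]$ with $z_i-z_{i+1}>1/t_i$ for all $i$. Then there is an integer $n'$ such that $\gap(n')\le\delta$ for every $\delta>0$.
\end{lem}

\begin{proof}
Put $w_i=z_i+5$ and $J_i=[w_i-1/t_i,w_i)$. We claim that from any $y\in J_i$ we can reach $J_{i+1}$ by one or more retreat steps that all use the same $p\in\cc\cap(y,w_i]$.

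Let $\delta=w_i-y$. Since $1/\lambda\le2$, there is a $j\ge1$ such that $K=\lambda^{-j}-1$ lies in $[1/\delta,3/\delta]$. Let $y^*=y+(y-w_{i+1})/K$. As $0<y-w_{i+1}<1$, we have $y<y^*<w_i$. By Lemma~\ref{lem_steep} there is a $p\in\cc$ with
\[
0<p-y^*\le2^{-t_i}\delta/3\le\frac1{Kt_{i+1}}.
\]
Since $w_i\in\cc$, we may take $p\le w_i$. After $j$ steps with this $p$ we arrive at
\[
y-K(p-y)=w_{i+1}-K(p-y^*)\in J_{i+1}.
\]
This proves the claim.

The parameter used at stage $i$ lies in $(w_{i+1},w_i]$. So the stages combine into arbitrarily long retreats below $w_0$, all starting at $y_0=w_0-1/t_0$. By Lemma~\ref{lem_retreat}, elements of $\cc$ approach the rational number $y_0+1$ from above. Multiply them by its denominator, using closure under addition.
\end{proof}

\subsection{Producing an irrational value}

\begin{lem}\label{lem_irr}
From an infinite sequence $z_0>z_1>\cdots$ in $\cc\cap[n,n+1/m]$ one can compute a monotone tree of irrational value. For $m=2$ the tree is sorted.
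\end{lem}

\begin{proof}
We will choose $0=n_0<n_1<\cdots$, and we put $p_i=z_t$ for $n_t\le i<n_{t+1}$. Let $R_i$ be the infinite tree whose root carries one finite tree of value $p_i$, as in the definition of $\cc$, and $m-1$ copies of $R_{i+1}$. Then
\[
v(R_i)=1+(1-\lambda)\sum_{j\ge0}\lambda^jp_{i+j}.
\]
This is nonincreasing in $i$, and it is at least $n+1$, which exceeds every $p_j$. So $R_0$ is monotone. For $m=2$ it is sorted, if we make the finite trees the $1$-children. Summation by parts gives
\[
v(R_0)=1+z_0-\sum_{t\ge1}\delta_t,\qquad\delta_t=\lambda^{n_t}(z_{t-1}-z_t)>0.
\]
Let $v_t$ be the result of keeping only $\delta_1,\ldots,\delta_t$, and let $q_t$ be its denominator. Take $n_1=1$, and choose each $n_{t+1}$ so large that $\delta_{t+1}\le\min(\delta_t/2,\,1/(2tq_t))$. Then $0<v_t-v(R_0)\le1/(tq_t)$ for all $t\ge1$. For a rational number with denominator $q$, this fails as soon as $t>q$.
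\end{proof}

\section{Upper bound}\label{sec_upper}

We return to an arbitrary loss matrix with $m$ letters, and we turn a descending sequence in $W$ into a descending sequence of ordinals below $\ph_{m-1}(0)$. The decomposition follows~\cite{BNP}, whose argument takes well-orderedness as already known. To avoid that assumption we use a reification, in the manner of Simpson~\cite{Sim88}.

A \emph{segment} is a nonempty initial segment of $W$. We write $W_{<q}=W\cap[0,q)$. For segments $P\subseteq Q$, we say that $Q$ is \emph{$j$-supported} on $P$ if every derivation of every element of $Q\setminus P$ has at least $j$ arguments in $P$. Let $Z_j$ be the set of elements that have a derivation with exactly $j$ arguments. Let $c_*$ be the smallest constant term, and $\mu_*$ the smallest coefficient, occurring in $\cG$. The first equation in~\eqref{eq_defect} gives:

\begin{obs}\label{obs_start}
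$W_{<c_*}=\{0\}$, and $W_{<q+c_*}$ is $1$-supported on $W_{<q}$ for every $q>0$.
\end{obs}

\begin{lem}\label{lem_split}
Let $W_{<q}$ be $j$-supported on $P$, let $x\in W_{<q}\setminus P$, and suppose that $Z_j\cap[x,q)=\emptyset$. Put
\[
P_0=P\cup\{y\in W:\ y\le w<x\text{ for some }w\in Z_j\}.
\]
Then there are segments $P_0\subset P_1\subset\cdots\subset P_t=W_{<x}$, with $t\ge0$, such that each $P_{i+1}$ is $(j+1)$-supported on $P_i$ and has the form $W_{<q'}$ with $q'$ rational.
\end{lem}

\begin{proof}
Let $\delta=\mu_*(q-x)$. Consider a derivation $z=g(x_1,x_2,\ldots)$ of some $z\in W_{<x}\setminus P_0$, and let $I$ index $j$ of its arguments that lie in $P$. By~\eqref{eq_defect}, the number $w=g_I(x_I)$ is at least $z$, so it belongs to $Z_j$. Since $z\notin P_0$ we have $w\ge x$, and hence $w\ge q$. Now~\eqref{eq_defect} gives $\sum_{i\notin I}\mu_i(z-x_i)>\delta$. So some argument outside $I$ is smaller than $z-\delta$. We can therefore take the segments $P_0\cup W_{<x-i\delta}$, $i\in\N$, in increasing order and without repetitions.
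\end{proof}

We now define \emph{names} and \emph{patterns} by simultaneous induction. Each name $\na$ denotes a segment $[\na]$ and has an ordinal $o(\na)$.

A pattern $\pi$ is a term built from the functions in $\cG$, with names at its leaves. It denotes the set of values obtained by substituting, independently at each leaf, an element of the segment named there. Its \emph{weight} $\|\pi\|$ is the natural sum of the ordinals at its leaves. For a finite list $R$ of patterns, $[R]$ is the union of the sets they denote, and $o(R)=\bigoplus_{\pi\in R}\omega^{\|\pi\|}$.

There is one initial name, which denotes $\{0\}$ and has ordinal $1$. Every other name is a tuple $\na=(\nb,j,Q,R,e)$, where $\nb$ is a name, $1\le j\le m-1$, $e\in\{0,1\}$, and:
\begin{itemize}
\item $Q$ is a segment that is $j$-supported on $[\nb]$;
\item $R$ is a list of patterns with $Z_j\cap(Q\setminus[\nb])\subseteq[R]$;
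\item if $e=1$, then $Q$ is given as $W_{<q}$ with $q$ rational;
\item if $e=0$, then each element of $Q\setminus[\nb]$ is at most some element of $Z_j\cap Q$.
\end{itemize}
We put $[\na]=Q$ and
\[
o(\na)=\ph_{m-1-j}\bigl(o(\nb)\oplus o(R)\oplus o(R)\oplus(e+1)\bigr).
\]
All these ordinals are below $\ph_{m-1}(0)$. If $W_{<q}$ is $j$-supported on $[\nb]$, then we always get a name by taking $e=1$ and letting $R$ list the patterns $g(\nb,\ldots,\nb)$, $g\in\cG$. We call it the \emph{$j$-extension} of $\nb$ to $W_{<q}$.

\begin{lem}\label{lem_descend}\leavevmode
\begin{enumerate}
\item For every name $\na$ and every $x\in[\na]$, the set $W_{<x}$ is covered by finitely many patterns of weight less than $o(\na)$.
\item For every list $R$ and every $w\in[R]$, there is a list $R'$ with $o(R')<o(R)$ that covers all elements of $[R]$ smaller than $w$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts by induction on the construction of $\na$ and $R$.

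For (b), let $w=\pi(x_1,\ldots,x_s)$ with $\pi\in R$. Any smaller value $\pi(y_1,\ldots,y_s)$ has $y_i<x_i$ for some $i$. So we replace $\pi$ by all patterns obtained by choosing a leaf $i$ and substituting there one of the patterns that (a) provides for $x_i$. There are finitely many, and all have weight less than $\|\pi\|$.

Part (a) is trivial for the initial name, so let $\na=(\nb,j,Q,R,e)$. If $x\in[\nb]$, use the pattern $\nb$. From now on assume that $x\notin[\nb]$.

Suppose that some $w\in Z_j\cap Q$ satisfies $w\ge x$. Then $w\in[R]$. Take $R'$ from (b), and use the name $(\nb,j,W_{<w},R',1)$. Its ordinal is less than $o(\na)$, because $o(R')\oplus o(R')\oplus2\le o(R)\oplus o(R)$.

If there is no such $w$, then $e=1$, and Lemma~\ref{lem_split} applies with $P=[\nb]$. The tuple $\na_0=(\nb,j,P_0,R,0)$ is a name, and $o(\na_0)<o(\na)$. There are two cases.

If $j<m-1$, let $\na_{i+1}$ be the $(j+1)$-extension of $\na_i$ to $P_{i+1}$. The ordinals below $o(\na)$ are closed under $\oplus$, $\ph_0$ and $\ph_{m-2-j}$. Hence $o(\na_t)<o(\na)$, and we use the pattern $\na_t$.

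If $j=m-1$, then every element of $P_{i+1}\setminus P_i$ is derived from elements of $P_i$ alone. So $W_{<x}$ is covered by the finitely many patterns of depth at most $t$ with $\na_0$ at every leaf. Their weights are less than $o(\na)$, by closure under $\oplus$.
\end{proof}

\begin{cor}\label{cor_upper}
From $\ell$ and a rational $q$ one can compute an ordinal $\alpha<\ph_{m-1}(0)$ such that $W_{<q}$ is well-ordered if $\alpha$ is.
\end{cor}

\begin{proof}
By Observation~\ref{obs_start}, repeated $1$-extensions of the initial name give a name $\na$ with $[\na]\supseteq W_{<q}$. Let $R_0$ be the list consisting of $\na$, and let $\alpha=o(R_0)+1$. Given $x_0>x_1>\cdots$ in $W_{<q}$, obtain $R_{i+1}$ by applying Lemma~\ref{lem_descend}(b) to $R_i$ and $x_i$. Then $o(R_0)>o(R_1)>\cdots$.
\end{proof}

Corollaries~\ref{cor_upper} and~\ref{cor_WO} together prove Theorem~\ref{thm_main}.

\section{Results on Peano Arithmetic and stronger theories}\label{sec_PA}

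\subsection{Background}

The theory $\ACA$ has comprehension and induction for arithmetical formulas with set parameters. It proves that bounded sets of rationals have suprema. It also proves Ramsey's theorem for pairs, and arithmetical transfinite induction along any well-order~\cite{SOSOA}. In this language we take $X\subseteq\N$, and a class is a sequence of functions.

The lemmas above can be proved in $\ACA$ as written, uniformly in $m$ and $\ell$. Three points deserve comment. First, the inductions in Lemmas~\ref{lem_closed} and~\ref{lem_cert} concern arithmetical properties, namely ``$\sup(W\cap[0,w'))\in W$'' and the existence of a rounding. Second, every segment needed in Section~\ref{sec_upper} has one of the forms
\[
W_{<q}\qquad\text{or}\qquad\{y\in W:\ y\le w<q\text{ for some }w\in Z_j\},
\]
with $q$ rational, since the union of two segments is one of the two. Names are therefore finite objects, being a name is an arithmetical property, and the lists $R_i$ can be chosen by least code. Third, Lemma~\ref{lem_round}, Corollary~\ref{cor_embed}, and Lemmas~\ref{lem_mono} and~\ref{lem_sorted} for finite trees involve only finite objects, so PA proves them. The same holds for Section~\ref{sec_dense}, with rational arguments and a definable sequence $(z_i)$. In PA we take the maximum in Lemma~\ref{lem_minimax} as the definition of the value of a finite set of words or a finite class.

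A theory is \emph{$1$-consistent} if every $\Sigma_1$ sentence that it proves is true. By G\"odel's second incompleteness theorem, $\PA_m$ does not prove its own $1$-consistency. We use one result from ordinal analysis.

\begin{thm}[Friedman and Sheard~\cite{FS}; see also~\cite{Rat99}]\label{thm_FS}
For each $m\ge2$, PA proves: if there is no elementary recursive infinite descending sequence below $\ph_{m-1}(0)$, then $\PA_m$ is $1$-consistent.
\end{thm}

\subsection{Proof of Theorem~\ref{thm_ACA}}

We work in $\ACA$. Corollaries~\ref{cor_upper} and~\ref{cor_WO} show that (a) implies (b) and (c). These imply (d) and (e) respectively, for words and for classes.

Suppose that (a) fails, and let $\beta_0>\beta_1>\cdots$ lie below $\ph_{m-1}(0)$. Choose $n$ with $\beta_0<\theta_n$, and put $z_i=e_n(\beta_i)$. This is a descending sequence in $\cc\cap[n,n+1/m]$. Lemmas~\ref{lem_irr} and~\ref{lem_mono} give a set of words with a finite irrational value, so (d) fails.

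Now let $r=\lim z_i$, and suppose that some $N$ witnesses the Helly property at $r$. Each $z_i$ is the value of a set of words. This set has a subset of at most $N$ words whose value lies in $(r,z_i]$. By Observation~\ref{obs_denom}, every interval $(r,z_i]$ then contains a multiple of $m^{1-N}$, which is impossible for large $i$. So (e) fails. For $m=2$, Lemma~\ref{lem_sorted} turns both counterexamples into classes.\qed

\subsection{Proof of Theorem~\ref{thm_PA}}

\emph{(a) implies (b).} Let $\chi(n)$ be the $\Sigma_1$ statement ``some rounding $\rho$ has $\rho(v)>n$ for all $v>n$.'' The set $U$ meets $(n,n+1]$, so by Lemma~\ref{lem_cert}, $\chi(n)$ holds if $W_{<n+2}$ is well-ordered. By Corollary~\ref{cor_upper}, $\ACA$ proves that $\chi(n)$ follows from the well-orderedness of an ordinal $\alpha(n)<\ph_{m-1}(0)$ computed from $n$.

The definable subsets of a model of PA form a model of $\ACA$. So by compactness there are finitely many formulas such that PA proves: for all $n$, transfinite induction up to $\alpha(n)$ for these formulas implies $\chi(n)$. Hence PA proves that $\chi(n)$ is a theorem of $\PA_m$ for every $n$. Under (a), all the $\chi(n)$ are true, and Lemma~\ref{lem_round} gives (b), for words and for classes.

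\emph{(b) implies (c).} By Observation~\ref{obs_denom} we can take $\delta=m^{1-N}$.

\emph{(c) implies (a).} We work in PA and suppose that (a) fails. By Theorem~\ref{thm_FS} there is an elementary descending sequence $(\beta_i)$ below some $\theta_n$. Put $z_i=e_n(\beta_i)$, and write $2_d(x)$ for the $d$-fold iterate of $x\mapsto2^x$. Every elementary function is bounded by such an iterate. So by Corollary~\ref{cor_embed}, for every sufficiently large $d$ we have
\[
z_i-z_{i+1}>1/2_d(i+d)\qquad\text{for all }i.
\]
Take such a $d$ with $t_0:=2_d(d)\ge t_*$. Then $t_i=2_d(2_i(d))\ge2_d(i+d)$, so Lemma~\ref{lem_aim} applies. It gives an integer that is approached from above by elements of $\cc$. These are values of finite sets of words, and for $m=2$ also of finite classes. So (c) fails.\qed

\medskip

The tree in Lemma~\ref{lem_irr} is computable from the sequence $(z_i)$. Applying that lemma to the sequence in the last proof gives an arithmetical form of the independence of rationality.

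\begin{cor}
PA does not prove the true statement ``under the binary loss, every decidable set of words has a rational or infinite value.''
\end{cor}

\section{Discussion}\label{sec_disc}

We do not know whether every fusible number is the value of a class. By Lemma~\ref{lem_sorted}, it would be enough to show that every fusible number is the value of a sorted tree.

The classes behind~\eqref{eq_growth} are built for the purpose. It would be interesting to know the Helly numbers of familiar families, such as classes defined by polynomial equations of bounded degree in a fixed dimension.

Our learner always sees the correct letter. Theorem~\ref{thm_ACA} shows that with such feedback, finite loss matrices lead exactly to $\ph_\omega(0)$. With bandit feedback and a target fixed in advance, Lemma~\ref{lem_minimax} is no longer available. We do not know whether the values are still well-ordered in that model, or whether some natural model of prediction reaches the Feferman--Sch\"utte ordinal $\Gamma_0$.

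\end{document}
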